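\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\begin{center}\large\bf
Top quark loops without a scalar mass term:\\
symmetry breaking and the Higgs mass beyond perturbation theory.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We study the exact ground state of the top--Higgs sector of the standard model, with a momentum cut-off and $\mu^2=0$. For a top Yukawa coupling $g\le1$ and a quartic coupling $\lambda\le g^2/5$, we prove that $SU(2)_L\times U(1)$ is spontaneously broken and that the root mean square energy of the Higgs spectral function is below $1.9\,m_t$. At weak coupling we prove that the breaking extends up to the Veltman ratio $\lambda=g^2$, and that the Higgs and top spectral functions concentrate on single peaks. Their positions obey the leading one-loop mass formula, and hence the optimal bound $m_H<2m_t$.

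\bigskip

The subject of this letter is the effective theory of ref.~\cite{H}: the standard model with a physical cut-off $\Lambda$ and the bare potential
\begin{equation}
V(\Phi)=\lambda(\Phi^\dagger\Phi)^2 .
\end{equation}
This potential has its only minimum at $\Phi=0$. Hambye found that, at one loop, the top Yukawa coupling $g$ nevertheless produces spontaneous symmetry breaking (SSB), with a Higgs boson lighter than about 300 GeV. Without the gauge couplings, the dominant term of his result (the third term of Eq.~(9) of \cite{H}) is
\begin{equation}\label{ham}
m_H^2=\frac1{4\pi^2}\,\frac{2N_c\,m_t^2\,\Lambda^2}{v^2+3\Lambda^2/8\pi^2}<\frac43N_c\,m_t^2 ,
\end{equation}
where $v$ is the vacuum expectation value and $N_c$ the number of colors. We treat the top--Higgs sector without any expansion in loops or in $1/N_c$. We prove SSB and a Higgs mass bound in an explicit region which contains the physical value of $g$. We then prove that Eq.~(\ref{ham}) is the exact weak coupling position of the Higgs resonance, for each value of $\Lambda/v$.

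Let us first recall what is known. Radiative SSB goes back to Coleman and Weinberg \cite{CW}, and top loops were used for this purpose in \cite{FGHP,H}. For $\Lambda\gg v$ the condition $\mu^2=0$ becomes the cancellation of quadratic divergences \cite{V}, which has since been studied at two loops and with the renormalization group \cite{KM,HKO}. These results are perturbative. Yukawa-driven SSB, Higgs mass bounds and the Higgs resonance have also been studied by simulation \cite{Bock,GJ}, for a degenerate doublet, which avoids a complex fermion determinant. Proofs of SSB driven by fermions exist for strongly coupled staggered fermions \cite{SS,GK} and for two-dimensional Gross--Neveu models with many flavors \cite{KMR,FG}. The closest is that of Goto and Koma \cite{GK}, who also obtain Goldstone modes. To our knowledge, none of these proofs covers a chiral model in which only the top is massive, and none locates a massive scalar resonance.

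Our first tool is the method of infrared bounds \cite{FSS,FILS}, in its ground state form \cite{KLS} and with the fermionic reflections of \cite{Lieb}. We show that it applies to Weyl fermions with a sharp momentum cut-off. Our second tool is the double commutator of the sum rule method \cite{Wag}, which usually yields upper bounds on excitation energies. We use it as a norm in which the field equations can be solved, and this locates the whole spectral weight.

\medskip
We now define the theory. Time is continuous, and space is a cubic torus of unit spacing with $N=L^3$ sites, $L$ even. The doublet which couples to $t_R$ is $\Phi=(\phi^1+i\phi^2,\phi^3+i\phi^4)^T/\sqrt2$, and $p^a_x$ is the momentum conjugate to $\phi^a_x$. The fermion field $\psi=(Q_L,t_R)$, with $Q_L=(t_L,b_L)$, consists of Weyl spinors with $N_c$ colors. Scalars are periodic and fermions antiperiodic. The Hamiltonian is
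\begin{gather}
H=H_B+H_F+H_I,\qquad H_B=\tfrac12\sum_x|p_x|^2+\tfrac12(\phi,K\phi),\qquad H_F=\psi^\dagger D\psi,\nonumber\\
H_I=\sum_x\Big[\frac\lambda4|\phi_x|^4+g\,\psi_x^\dagger\Gamma(\phi_x)\psi_x-j\phi^1_x\Big],\label{H}\\
\vec\alpha=\begin{pmatrix}-\vec\sigma&0\\0&\vec\sigma\end{pmatrix},\qquad
\Gamma(\phi)=\phi^a\Gamma_a=\begin{pmatrix}0&\Phi\\ \Phi^\dagger&0\end{pmatrix},\nonumber
\end{gather}
with $g,\lambda>0$. In momentum space $K=k^2$ and $D=\vec\alpha\cdot\vec k$ for $|k_i|\le\pi$. This is the SLAC regularization \cite{DWY}. It has long range hopping but no doublers, and $SU(2)_L\times U(1)$ is exact at $j=0$. We write $h=D+g\Gamma(\phi)$, and we shall use
\begin{equation}\label{alg}
\{\alpha_i,\Gamma_a\}=0,\qquad \tr\Gamma_a\Gamma_b=2N_c\delta_{ab}.
\end{equation}
Scalars and fermions share the tadpole integral
\begin{equation}\label{G}
G=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\frac1{2|k|}=\frac{3\ln(2+\sqrt3)-\pi/2}{4\pi}<0.19 .
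\end{equation}
In \cite{H} this integral is $\Lambda^2/16\pi^2$, so we define $\Lambda$ by $G=\Lambda^2/16\pi^2$. Riemann sums tending to $G$ are denoted by $G_L$.

Let $E_0$ be the lowest eigenvalue of $H$, and $\cH=H-E_0$. The average $\av\cdot$ gives equal weight to all ground states and is translation invariant. We represent it by one vector $\Psi$, adding an inert index if needed. Because the potential is quartic, $\Psi$ is smooth and decays faster than exponentially, which justifies all commutators below.

The functions $E_0/N$ are concave in $j$, and locally bounded uniformly in $L$ by Eqs.~(\ref{low}) and (\ref{up}) below. We fix any sequence of sizes along which they converge to a function $e(j)$. We use only values $j>0$ where $e$ is differentiable, which excludes a countable set, and put
\begin{equation}
v_j=-e'(j),\qquad v=\lim_{j\downarrow0}v_j .
\end{equation}
SSB means $v>0$. Masses are read from the exact spectral measures at rest. Let $S_a=\sum_x\phi^a_x$, and let $t$ be a component of $t_L$ or $t_R$ in the lowest mode $k_L=(\pi/L)(1,1,1)$. In terms of the eigenstates $|n\rangle$ and eigenvalues $E_n$ of $\cH$,
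\begin{equation}\label{rho}
\rho_a=\frac2N\sum_nE_n|\av{n|S_a\Psi}|^2\,\delta_{E_n},\qquad
\rho_t=\sum_n\big(|\av{n|t\Psi}|^2+|\av{n|t^\dagger\Psi}|^2\big)\,\delta_{E_n}.
\end{equation}
By the canonical relations these are probability measures. The Higgs propagator at zero spatial momentum is $\int d\rho_1(E)/(k_0^2+E^2)$. In infinite volume the same symbols denote any weak limit point, taken as $L\to\infty$ and then $j\downarrow0$. No weight escapes in these limits, because the second moments are bounded by $C(1+\av{|\phi_x|^2})$. Our results are the following.

\medskip\noindent
{\bf (A)} {\it For all $g,\lambda>0$ and all $w\ge0$,}
\begin{gather}
G(v^2+4G)\ \ge\ \frac{w^2}{\pi+\sqrt{\pi^2+g^2w^2/2}}-\frac{\lambda\,(w^4+12Gw^2+24G^2)}{4N_cg^2},\label{A1}\\
\bar m_H^2\equiv\int E^2d\rho_1\ \le\ 3\lambda(v^2+2G).\label{A2}
\end{gather}
{\it In particular, if $g\le1$ and $\lambda\le N_cg^2/15$, then $v^2>G$ and $\bar m_H^2<\frac65N_cm_t^2$, where $m_t=gv/\sqrt2$.}

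\medskip\noindent
{\bf (B)} {\it Let $g\to0$ with $\lambda/g^2\to r\in(0,\infty)$. Then}
\begin{equation}\label{B1}
v^2\to v_0^2=\max\big(0,\ 2N_cG/r-6G\big).
\end{equation}
{\it As measures in the variable $E/g$, $\rho_t$ converges weakly to the point mass at $v_0/\sqrt2$, and $\rho_a$ to the point mass at $M_a\ge0$, where}
\begin{equation}\label{B2}
M_a^2=r\big(v_0^2+6G+2\delta_{a1}v_0^2\big)-2N_cG .
\end{equation}

\medskip
Both results start from an operator inequality. For real $f$ with $\sum_xf_x=0$, and $\phi(f)=\sum_xf_x\cdot\phi_x$, we claim that
\begin{equation}\label{GD}
\cH\ \ge\ \phi(f)-\tfrac12(f,K^{-1}f).
\end{equation}
Let $H(s)$ be obtained from $H$ by replacing $(\phi,K\phi)$ with $(\phi-s,K(\phi-s))$, and let $E(s)$ be its lowest eigenvalue. With $f=Ks$, Eq.~(\ref{GD}) says that $E(s)\ge E(0)$.

Cut the torus into the half $1\le x_1\le L/2$ and its image under $x\to\bar x=(1-x_1,x_2,x_3)$. Only the derivatives in the first direction connect the two halves. Take $x,y$ in the first half with equal transverse coordinates, and put $n=x_1+y_1-1$ and $\epsilon=(-1)^{x_1+y_1}$. Fourier summation gives $K(x,\bar y)=-J^B_{xy}$ and $D(x,\bar y)=i\alpha_1J^F_{xy}$, with
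\begin{align}
J^B_{xy}&=\frac{2\epsilon\,(\pi/L)^2}{\sin^2(\pi n/L)}=2\epsilon\int_0^1\frac{z^{n-1}+z^{L-n-1}}{1-z^L}\,(-\ln z)\,dz,\nonumber\\
J^F_{xy}&=\frac{\epsilon\,\pi/L}{\sin(\pi n/L)}=\epsilon\int_0^1\frac{z^{n-1}+z^{L-n-1}}{1+z^L}\,dz .
\end{align}
The integral forms follow by expanding the denominators. Since $z^{n-1}=z^{x_1-1}z^{y_1-1}$ and $z^{L-n-1}=z^{L/2-x_1}z^{L/2-y_1}$, both matrices are real and positive semidefinite, in spite of their alternating signs.

In the second half put $\psi_{\bar y}=i\alpha_1\chi^\dagger_y$. By Eq.~(\ref{alg}), $h$ changes sign under the reflection combined with conjugation by $\alpha_1$. It is also Hermitian, with traceless on-site blocks. The part of $H(s)$ inside the second half is therefore the complex conjugate of the part inside the first, written in terms of $\chi_y$, $\phi_{\bar y}$ and $s_{\bar y}$. The fermionic term across the cut is $-\sum J^F_{xy}(\psi^\dagger_x\chi^\dagger_y+{\rm h.c.})$.

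Let $c_x$ and $P$ be the annihilation operators and the fermion parity on the Hilbert space $\cal K$ of one half. On ${\cal K}\otimes\bar{\cal K}$ the anticommutation relations are realized by $\psi_x=Pc_x\otimes1$ and $\chi_y=P\otimes\bar c_y$. Then $\psi^\dagger_x\psi_y=c^\dagger_xc_y\otimes1$ and $\psi^\dagger_x\chi^\dagger_y=c^\dagger_x\otimes\bar c^\dagger_y$. Diagonalizing $J^B$ and $J^F$ we obtain
\begin{equation}
H(s)=H'(s_+)\otimes1+1\otimes\overline{H'(s_-)}-\sum_\mu C_\mu(s_+)\otimes\overline{C_\mu(s_-)},
\end{equation}
where $s_\pm$ are the two halves of $s$.

The rest of the argument is that of \cite{KLS,FILS}. Regard a normalized ground state as a Hilbert--Schmidt operator $X$ on $\cal K$, and put $Y=(XX^\dagger)^{1/2}$, $Y'=(X^\dagger X)^{1/2}$. The polar decomposition and the Schwarz inequality give
\[
2\,|\Tr X^\dagger CXC'^\dagger|\le\Tr YCYC^\dagger+\Tr Y'C'Y'C'^\dagger .
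\]
Using $Y$ and $Y'$ as trial states, we get $2E(s_+,s_-)\ge E(s_+,s_+)+E(s_-,s_-)$. The same holds for every plane between sites.

Among the fields taking values in the finite range of a given $s$, choose a minimizer of $E$ with the fewest unequal neighboring pairs. If it had such a pair, the two reflections in the plane between its sites would also be minimizers, and one of them would have fewer such pairs. So the minimizer is constant, and its energy is $E(0)$. This proves Eq.~(\ref{GD}).

We next control the fluctuations of $\phi$. The normalized state proportional to $e^{\tau\phi(f)/2}\Psi$ has $\av\cH_\tau=\tau^2\|f\|^2/8$. Apply Eq.~(\ref{GD}) to it with a multiple of $f$, and optimize the multiple. This gives $|\av{\phi(f)}_\tau|\le\frac12|\tau|\,\|f\|\,\|K^{-1/2}f\|$. Integrating in $\tau$, as in Herbst's argument \cite{Led}, we find
\begin{equation}\label{exp}
\ln\av{e^{\phi(f)}}\le\tfrac14\|f\|\,\|K^{-1/2}f\|,\qquad\text{hence}\qquad\av{|\phi^a(k)|^2}\le\frac1{2|k|}\quad(k\ne0).
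\end{equation}
Let $\bar\phi=N^{-1}\sum_x\phi_x$. Since $1/k^2$ is integrable, all moments of $\phi_x-\bar\phi$ are bounded, uniformly in the volume and in the couplings.

For $\bar\phi$ itself, consider the state proportional to $e^{b\cdot\bar\phi/2}\Psi$, which has $\av\cH_b=|b|^2/8N$. By $SU(2)_L$ invariance, the energy density for a source $J\in\mathbb R^4$ is $e(|J|)$. Using our state as a trial state for all $J$ shows that every limit point of $-\av{\bar\phi}_b$ is a supergradient of $e(|J|)$ at $J=je_1$, where $e_1=(1,0,0,0)$. This supergradient is unique. Hence $\av{\bar\phi}_b\to v_je_1$ uniformly for bounded $b$, and $\av{e^{b\cdot\bar\phi}}\to e^{b\cdot v_je_1}$. So all moments of $\bar\phi-v_je_1$ vanish as $L\to\infty$, and
\begin{equation}\label{IR}
\limsup_{L\to\infty}\av{(\phi^a_x)^2}\le\delta_{a1}v_j^2+G .
\end{equation}

Let us now estimate the energy. Let $E_B$ and $E_F$ be the lowest energies of $H_B$ and $H_F$. At fixed $\phi$, the lowest value of $\psi^\dagger h\psi$ is $-\frac12\Tr|h|$, and $2\Tr|h|\le\Tr(|D|+|D|^{-1}h^2)$. In the last trace the term linear in $\Gamma$ vanishes, since it is off-diagonal in chirality (compare \cite{KL}). With Eq.~(\ref{alg}),
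\begin{equation}\label{low}
\psi^\dagger h\psi\ \ge\ E_F-N_cg^2G_L\sum_x|\phi_x|^2 .
\end{equation}
For an upper bound, put the nonzero scalar modes in their free vacuum, and the zero mode in a Gaussian of unit width centered at $\bar\phi=we_1$. Put the fermions in the Dirac sea of top mass $m=gw/\sqrt2$. This lowers their energy density by $2N_cm^2$ times the mean of $1/(|k|+\sqrt{k^2+m^2})$. That function is convex in $k^2$, whose mean is $\pi^2$. By Jensen's inequality,
\begin{equation}\label{up}
\frac{E_0-E_B-E_F}N\le\frac\lambda4(w^4+12Gw^2+24G^2)-\frac{N_cg^2w^2}{\pi+\sqrt{\pi^2+g^2w^2/2}}+o(1).
\end{equation}
By Eqs.~(\ref{low}) and (\ref{IR}), the left side is at least $-N_cg^2G(v_j^2+4G)-jv_j-o(1)$. Letting $j\downarrow0$ gives Eq.~(\ref{A1}).

For Eq.~(\ref{A2}), put $\Pi=\sum_xp^1_x$. The Yukawa term is linear in $\phi$ and $K$ annihilates constants, so in finite volume
\begin{equation}
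\int E^2d\rho_1=N^{-1}\av{[\Pi,[H,\Pi]]}=\lambda\av{|\phi_x|^2+2(\phi^1_x)^2}.
\end{equation}
Eq.~(\ref{IR}) and Fatou's lemma give Eq.~(\ref{A2}).

Finally let $g\le1$ and $\lambda\le N_cg^2/15$, and take $w^2=3$. The right side of Eq.~(\ref{A1}) exceeds $0.460-0.279=0.181>5G^2$. Hence $v^2>G$, and $\bar m_H^2<9\lambda v^2\le\frac65N_cm_t^2$. This completes the proof of (A).

\medskip
We turn to (B). The difficulty is that the masses are of order $g$, so that they come entirely from the interaction, and that there is no gap. We proceed in five steps.

Take a sequence $g\to0$, $\lambda/g^2\to r$. For each of its terms choose $j\le g^3$ so small, and then $L\ge g^{-2}$ so large, that the following hold:
\begin{itemize}
\item $v_j-v$ and each moment of $\bar\phi-v_je_1$ tend to zero along the sequence;
\item the finite size term in Eq.~(\ref{up}) at $w=0$ is below $g^2$;
\item the L\'evy distance between the finite and infinite volume measures, in the variable $E/g$, tends to zero.
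\end{itemize}
It suffices to prove (B) along this sequence of finite systems. All limits below refer to it, and the constants $C$ are uniform along it.

Split $\psi^\dagger h\psi=\frac12H_F+\frac12\psi^\dagger(D+2g\Gamma)\psi$, and use Eq.~(\ref{low}) with $g$ replaced by $2g$. Comparing with Eq.~(\ref{up}) at $w=0$ gives
\begin{equation}\label{exc}
\av{|\phi_x|^4}\le C,\qquad\av{H_B-E_B}+\av{H_F-E_F}\le Cg^2N .
\end{equation}
Passing to a subsequence, we may assume $v_j\to v_*$. We put $u=\phi-v_*e_1$.

\medskip\noindent
(i) {\it For each monomial $M$ in $u,p,\psi,\psi^\dagger$ one has $\|M\Psi\|\le C$, with $C$ depending only on the degree. At fixed sites, $\av M$ tends to its value in the free massless vacuum.}

Fermion factors are bounded and can be ignored in the first claim. Say that $M$ has type $(n,m)$ if it contains $n$ factors $p$ and $m$ factors $u$. The types $(0,m)$ are covered by Eq.~(\ref{exp}) and the concentration of $\bar\phi$. Conjugating $\cH\ge0$ with the unitary dilation $\phi^a_x\to2\phi^a_x$, $p^a_x\to p^a_x/2$ of a single variable gives
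\[
\tfrac38(p^a_x)^2\le\cH+R .
\]
Here $R$ contains no $p$, and it is a polynomial whose coefficients have a bounded absolute sum, since the kernel of $K$ is summable. Thus
\[
\tfrac38\|p^a_xM\Psi\|^2\le\av{M^\dagger[H,M]}+\av{M^\dagger RM}.
\]
If $M$ has type $(n,m)$, then $[H,M]$ is a summable combination of the types $(n+1,m-1)$ and $(n-1,m')$. Induction on $n$, and on $m$ at fixed $n$, proves the first claim.

For the second claim, split any one of the fields as $\xi=\xi^++\xi^-+\xi^<$. Here $\xi^\pm$ contain the free creation and annihilation operators with $|k|>\eta$, and $\xi^<$ is the rest. Translation invariance and Eq.~(\ref{exc}) give $\|\xi^-\Psi\|+\|(\xi^+)^\dagger\Psi\|\le Cg/\eta$. Moreover $\limsup\|\xi^<\Psi\|\le C\eta$. For $u$ this follows from Eq.~(\ref{exp}) and the concentration of $\bar\phi$, for $p$ from Eq.~(\ref{exc}), and for $\psi$ from the operator norm.

Moving $\xi^+$ to the left, we see that $\av{M\xi}$ equals the sum of the free contractions of $\xi^+$ with the factors of $M$, up to $O(\eta)+o(1)$. As $\eta\to0$ this is the recursion of Wick's theorem, which proves (i). Infrared bounds are used in a similar way for classical spins in \cite{BFLLS}.

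\medskip
We call a {\it density} $A_0$ a combination of such monomials on $\mathbb Z^3$, of bounded degree, whose coefficients have a finite absolute sum $|A_0|$. The fields are continued periodically or antiperiodically, and $\tau_x$ denotes translation. According to the fermion parity of $A_0$, we define an operator $A$ and a vector $\hat A$ by
\begin{equation}
\begin{array}{lll}
\text{even:}&A=\sum_x\tau_xA_0,&\hat A=(2\cH/N)^{1/2}A\Psi,\\[1mm]
\text{odd:}&A=N^{-1/2}\sum_xe^{\pm ik_L\cdot x}\tau_xA_0,\quad&\hat A=A\Psi .
\end{array}
\end{equation}
Constants have $\hat A=0$, the vector associated with $[H,A]$ is $\cH\hat A$, and $\rho_a$ is the spectral measure of $\cH$ in the unit vector $\hat S_a$. The quantity $\tn A^2=\|\hat A\|^2+\|\widehat{A^\dagger}\|^2$ equals
\begin{equation}\label{norm}
2N^{-1}\av{[A^\dagger,[H,A]]}\quad\text{(even)},\qquad\av{\{A^\dagger,A\}}\quad\text{(odd)}.
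\end{equation}
It can therefore be estimated without any knowledge of correlations at large distance.

\medskip\noindent
(ii) {\it $\tn A\le C|A_0|$, with $C$ depending only on the degree. For fixed $A_0$, $\tn A$ tends to its free field value $\tn A_0$.}

By the triangle inequality it is enough to bound monomials. Any monomial overlaps a bounded number of translates of $A_0$. So (i) takes care of the odd case, and of the contribution of $H_B+H_I$ to the even case.

The kernel of $D$ is only square summable. For a translation invariant one-body operator $B$, put $|B|_2^2=N^{-1}\Tr B^\dagger B$. The commutator $[\psi^\dagger B\psi,A_0]$ is a sum of terms $M_1\psi(b)M_2$, where $\psi(b)$ is a smeared $\psi$ or $\psi^\dagger$ of norm at most $|B|_2$. Commuting $A^\dagger$ with $M_1$ or $M_2$ gives an expectation value $O(|B|_2)$. Commuting it with $\psi(b)$ gives operators $O=\sum_yb_y\tau_yO_0$, with $O_0$ an odd monomial. Disjoint translates of $O_0$ anticommute, so that $\|OM_2\Psi\|^2\le\av{M_2^\dagger\{O^\dagger,O\}M_2}\le C|B|_2^2$. Hence
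\begin{equation}\label{tail}
|\av{[A^\dagger,[\psi^\dagger B\psi,A_0]]}|\le C|B|_2 .
\end{equation}
With $B=D$ this gives the first claim.

These bounds also allow us to replace $A_0$, $K$ and $D$ in Eq.~(\ref{norm}) by finite range approximations, with uniformly small errors. The term $H_I$ contributes $O(g)$. What remains is a local polynomial, to which (i) applies. This proves (ii).

\medskip
Call a bounded sequence of vectors $Z$ {\it hard} if it has no weight at zero energy, in the sense that
\[
\lim_{\delta\to0}\ \limsup\ \|1_{\cH\le\delta}\,Z\|=0 .
\]
Sums of hard sequences are hard. So is a sequence which can be approximated arbitrarily well by hard ones in $\limsup\|\cdot\|$.

\medskip\noindent
(iii) {\it Let $A_0$ be a fixed finite range density, Wick ordered in the free vacuum, with no term of degree 0 or 1. Then $\hat A$ is hard.}

Let $A_m^\pm(k_1,\dots,k_m)$ be the kernels of the terms of $A_0$ with $m$ creation operators only, or $m$ annihilation operators only. Put $\Omega=\sum_i|k_i|$. Wick's theorem gives
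\begin{equation}\label{free}
\tn A_0^2=\sum_{m\ge2}c_m\int_{\sum k_i\in2\pi\mathbb Z^3}\Omega^{\nu}\,\big(|A_m^+|^2+|A_m^-|^2\big),
\end{equation}
where $c_m$ are combinatorial constants, and $\nu=1$ or $0$ in the even or odd case. The integrals converge, because $|A_m^\pm|^2\le C\prod_i|k_i|^{-1}$ and $1/|k|$ is square integrable. Eq.~(\ref{free}) holds as well for the summable densities constructed next.

Let $\theta(k_1,\dots,k_m)$ be a smooth cut-off, $0\le\theta\le1$, which vanishes when some $k_i$ is near the origin or the boundary of the cube. Let $A^\theta$ and $X$ have only the pure kernels $\theta A_m^\pm$ and $\pm\theta A_m^\pm/\Omega$ respectively. These kernels are smooth, so both operators have summable densities, and $[H_B+H_F,X]=A^\theta$ exactly on every torus. Therefore
\[
\hat A=\cH\hat X-\widehat{[H_I,X]}+\widehat{A-A^\theta}.
\]
The density of $[H_I,X]$ has norm $O(g)$. By (ii),
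\[
\limsup\|1_{\cH\le\delta}\hat A\|\le C_\theta\,\delta+\tn{A-A^\theta}_0 .
\]
Let $\delta\to0$ and then $\theta\uparrow1$. The last term tends to zero by Eq.~(\ref{free}) and dominated convergence, which proves (iii).

Wick ordering the scalar force around $v_*e_1$ and using (iii), we obtain
\begin{equation}\label{cubic}
\widehat{\textstyle\sum_x|\phi_x|^2\phi_x^a}=(v_*^2+6G+2\delta_{a1}v_*^2)\,\hat S_a+\text{hard}.
\end{equation}

The Yukawa force $gT_a$, with $T_a=\psi^\dagger\Gamma_a\psi$, is of order $g$, whereas the squared masses are of order $g^2$. We therefore write it as a time derivative plus a remainder, as in the Schrieffer--Wolff transformation \cite{SW}. Put
\[
\kappa_a=\tfrac12D^{-1}\Gamma_a,\qquad F_a=\psi^\dagger\kappa_a\psi,\qquad W_a=\psi^\dagger[\Gamma(\phi),\kappa_a]\psi .
\]
Since $[D,\kappa_a]=\Gamma_a$, we have the exact identity
\begin{equation}\label{SW}
T_a=[H,F_a]-gW_a .
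\end{equation}

\noindent
(iv) {\it $\hat F_a$ and $\hat W_a-2N_cG\hat S_a$ are hard, and $\av{W_1}/N\to2N_cGv_*$.}

Define $F$ and $W$ in the same way for any translation invariant anti-Hermitian $\kappa$. We first show that
\begin{equation}\label{cont}
\tn F+\tn W+|\av W|/N\le C|\kappa|_2 .
\end{equation}
Write $B(\phi)=[\Gamma(\phi),\kappa]=\sum\phi^a_xB_{xa}$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. By (i) and the boundedness of $D$, the expectation values of $\|\kappa\|_2^2$, $\|h\kappa\|_2^2$, $\|B(\phi)\|_2^2$, $\|hB(\phi)\|_2^2$ and $\|B(p)\|_2^2$ are at most $CN|\kappa|_2^2$. Each $B_{xa}$ has bounded rank, and trace norm at most $C|\kappa|_2$. The norm of a fermion bilinear is at most the trace norm of its matrix, and the trace norm of a product is at most the product of two Hilbert--Schmidt norms. This bounds $\av W$ and $[F^\dagger,[H,F]]=\psi^\dagger[\kappa^\dagger,[h,\kappa]]\psi$. Next,
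\begin{align*}
[W,[H,W]]={}&\psi^\dagger\Big([B(\phi),[h,B(\phi)]]-\sum B_{xa}^2\Big)\psi+\sum(\psi^\dagger B_{xa}\psi)^2\\
&+i\psi^\dagger\big(B(p)B(\phi)-B(\phi)B(p)\big)\psi .
\end{align*}
The first line is bounded by the same trace norm estimates. The second is bounded by the Schwarz inequality, using $\av{\psi^\dagger B(p)^2\psi}\le\av{\|B(p)\|_2^2}$ and its analogue for $\phi$. This proves Eq.~(\ref{cont}).

Now $\kappa_a(k)=O(1/|k|)$ is square integrable, so it can be approximated in $\limsup|\cdot|_2$ by $\kappa$ of finite range. For such a $\kappa$, Wick ordering writes $F$ as a constant plus a term covered by (iii). It writes $W$ as a constant, plus terms covered by (iii), plus $\sum_b\gamma_bS_b$, where
\[
\gamma_b=\int\frac{d^3k}{(2\pi)^3}\,\tr\Gamma_b[\kappa,P_-],\qquad P_-=\tfrac12\big(1-D/|k|\big).
\]
Also $\av W/N\to\gamma_1v_*$ by (i). For $\kappa=\kappa_a$ one has $[\kappa_a,P_-]=\Gamma_a/2|k|$, so that $\gamma_b=2N_cG\delta_{ab}$. Eq.~(\ref{cont}) allows us to pass to the limit, and (iv) follows.

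\medskip\noindent
(v) We can now solve the field equation,
\begin{equation}\label{eom}
[H,[H,S_a]]=\lambda\sum_x|\phi_x|^2\phi^a_x+gT_a-jN\delta_{a1}.
\end{equation}
Put $z=\cH/g$, and let $\mu_a$ be the right side of Eq.~(\ref{B2}) with $v_*$ in place of $v_0$. Eqs.~(\ref{cubic}) and (\ref{SW}), together with (iv), turn Eq.~(\ref{eom}) into
\begin{equation}\label{main}
(z^2-\mu_a)\hat S_a=Z_a+z\hat F_a ,
\end{equation}
with $Z_a$ and $\hat F_a$ hard. Every hard $Z$ satisfies
\[
\|(1+z)^{-1}Z\|\le\|1_{\cH\le\delta}Z\|+(g/\delta)\|Z\|
\]
for all $\delta$, so that $(1+z)^{-1}Z\to0$. Dividing Eq.~(\ref{main}) by $(1+z)^2$ we find
\begin{equation}\label{conc}
\int\frac{(E^2/g^2-\mu_a)^2}{(1+E/g)^4}\,d\rho_a(E)\to0 .
\end{equation}
The integrand tends to 1 as $E/g\to\infty$, and vanishes only at $E^2/g^2=\mu_a$. Since $\rho_a$ is a probability measure on $E\ge0$, it follows that $\mu_a\ge0$ and that $\rho_a$ concentrates at $E/g=\sqrt{\mu_a}$.

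It remains to determine $v_*$. Commutators with $H$ have zero expectation value. Eqs.~(\ref{SW}) and (\ref{eom}) thus give $\lambda\av{|\phi_x|^2\phi^1_x}-g^2\av{W_1}/N=j$. Dividing by $g^2$ and using (i) and (iv), we get $v_*\mu_2=0$, where $\mu_2=r(v_*^2+6G)-2N_cG$. Together with $\mu_2\ge0$ this forces $v_*=v_0$. The limit is thus the same for all subsequences, and Eqs.~(\ref{B1}) and (\ref{B2}) follow.

For the top quark we use
\[
[H,\psi(k_L)]=-\big(D(k_L)+gv_0\Gamma_1\big)\psi(k_L)-g\,(\Gamma(u)\psi)(k_L).
\]
The density $\Gamma(u)\psi$ is covered by (iii), and $D(k_L)/g\to0$. So $(z+v_0\Gamma_1)\hat\psi$ is hard. Apply $z-v_0\Gamma_1$, and use $\Gamma_1^2=\frac12$ on the top components. This gives an equation of the form (\ref{main}) for $t\Psi$, with $v_0^2/2$ in place of $\mu_a$. The adjoint equation does the same for $t^\dagger\Psi$. The argument of Eq.~(\ref{conc}) then completes the proof of (B).

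\medskip
Let us discuss these results. For $r<N_c/3$, Eq.~(\ref{B1}) shows that the symmetry is broken at all sufficiently small $g$. For $r\ge N_c/3$ it gives $v\to0$. The threshold is the Veltman condition \cite{V} without gauge couplings. Below it $M_2=M_3=M_4=0$, and the Higgs and top peaks are at
\begin{equation}\label{final}
m_t^2\simeq\tfrac12g^2v^2,\qquad m_H^2\simeq2\lambda v^2\simeq\frac{8N_cG\,m_t^2}{v^2+6G},
\end{equation}
where $\simeq$ means that the ratio tends to 1. For every $\varepsilon>0$, the weight of $\rho_1$ between $(1-\varepsilon)m_H$ and $(1+\varepsilon)m_H$ tends to 1, although the decay into Goldstone bosons is open. With $G=\Lambda^2/16\pi^2$, Eq.~(\ref{final}) is exactly Eq.~(\ref{ham}). Each value of $\Lambda/v$ corresponds to one $r<N_c/3$, and $m_H^2/m_t^2\to4r$. The constant $4N_c/3$ is therefore optimal.

Result (A) needs no limit of small coupling. For $N_c=3$ it gives SSB and $\bar m_H<1.9\,m_t$ whenever $g\le1$ and $\lambda\le g^2/5$. The measured masses correspond at tree level to $g\simeq0.99$ and $\lambda/g^2\simeq0.13$, and bare couplings of this size are inside the region. For $g\le1$ and $\lambda\le0.135\,g^2$, the choice $w^2=5$ in Eq.~(\ref{A1}) gives $v^2>5G$. Eq.~(\ref{A2}) then gives $\bar m_H<1.07\,m_t$, that is, about 185 GeV for $m_t=173$ GeV.

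The scope of the proof should be kept in mind. The gauge couplings, which lower the one-loop mass in \cite{H}, are set to zero, so we do not prove the particular value 300 GeV. The cut-off is that of Eq.~(\ref{H}), and the threshold depends on its being the same for scalars and fermions. Result (B) is asymptotic at fixed $\Lambda/v$ and gives no rate. It therefore does not control $\Lambda/v\to\infty$ at fixed $g$, nor does it show that $v$ vanishes exactly above the threshold.

In conclusion, the top Yukawa force breaks $SU(2)_L\times U(1)$ in the exact ground state of the cut-off top--Higgs theory with no scalar mass term, and it does so at the physical value of $g$. At weak coupling the Higgs boson of this theory is a sharp resonance. Its mass is given by Eq.~(\ref{ham}) and, for three colors, lies below $2m_t$.

\begin{thebibliography}{99}
\bibitem{H} T. Hambye, {\it Symmetry breaking induced by top quark loops from a model without scalar mass}, UCL-IPT-95-16, Phys. Lett. B371 (1996) 87.
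\bibitem{CW} S. Coleman and E. Weinberg, Phys. Rev. D7 (1973) 1888.
\bibitem{FGHP} J.P. Fatelo, J.-M. G\'erard, T. Hambye and J. Pestieau, Phys. Rev. Lett. 74 (1995) 492.
\bibitem{V} M. Veltman, Acta Phys. Polon. B12 (1981) 437; R. Decker and J. Pestieau, hep-ph/0512126.
\bibitem{KM} C. Kolda and H. Murayama, hep-ph/0003170.
\bibitem{HKO} Y. Hamada, H. Kawai and K. Oda, arXiv:1210.2538; F. Jegerlehner, arXiv:1305.6652.
\bibitem{Bock} W. Bock et al., hep-lat/9205004.
\bibitem{GJ} P. Gerhold and K. Jansen, arXiv:1002.4336; P. Gerhold, K. Jansen and J. Kallarackal, arXiv:1111.4789.
\bibitem{SS} M. Salmhofer and E. Seiler, Commun. Math. Phys. 139 (1991) 395.
\bibitem{GK} Y. Goto and T. Koma, arXiv:2209.06031 and arXiv:2310.15922.
\bibitem{KMR} C. Kopper, J. Magnen and V. Rivasseau, Commun. Math. Phys. 169 (1995) 121.
\bibitem{FG} S. Fabbri and L. Goller, arXiv:2606.13075.
\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, Commun. Math. Phys. 50 (1976) 79; F.J. Dyson, E.H. Lieb and B. Simon, J. Stat. Phys. 18 (1978) 335.
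\bibitem{FILS} J. Fr\"ohlich, R. Israel, E.H. Lieb and B. Simon, Commun. Math. Phys. 62 (1978) 1.
\bibitem{KLS} T. Kennedy, E.H. Lieb and B.S. Shastry, J. Stat. Phys. 53 (1988) 1019.
\bibitem{Lieb} E.H. Lieb, Phys. Rev. Lett. 73 (1994) 2158; N. Macris and B. Nachtergaele, J. Stat. Phys. 85 (1996) 745.
\bibitem{Wag} H. Wagner, Z. Phys. 195 (1966) 273; S. Stringari, cond-mat/9311024.
\bibitem{DWY} S.D. Drell, M. Weinstein and S. Yankielowicz, Phys. Rev. D14 (1976) 487 and 1627.
\bibitem{Led} M. Ledoux, {\it The Concentration of Measure Phenomenon} (AMS, 2001).
\bibitem{KL} T. Kennedy and E.H. Lieb, Physica A138 (1986) 320.
\bibitem{BFLLS} J. Bricmont, J.-R. Fontaine, J.L. Lebowitz, E.H. Lieb and T. Spencer, Commun. Math. Phys. 78 (1980) 281.
\bibitem{SW} J.R. Schrieffer and P.A. Wolff, Phys. Rev. 149 (1966) 491.
\end{thebibliography}

\end{document}
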